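\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Sound attenuation and L\'evy-stable line shapes derived from\\ long-range quenched disorder in solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent The acoustic peak of the dynamical structure factor (DSF) records how quenched disorder damps sound. We determine this peak exactly, in the long-wavelength limit, for harmonic lattices in $d\ge2$ dimensions whose spring constants are functions of a Gaussian field with correlations decaying as $|x|^{-\alpha}$, $0<\alpha<1$. The contrast between springs is fixed and arbitrary. We prove that a plane wave keeps its amplitude and acquires a random phase, given by the integral of the field along a straight ray. The mean wave then decays as $\exp[-(\Gamma t)^{2-\alpha}]$, the peak is a symmetric L\'evy-stable law of index $2-\alpha$, and $\Gamma\propto q^{2/(2-\alpha)}$, with a prefactor fixed by static elastic data. Every damping exponent between 1 and 2 occurs. The Gaussian peak with $\Gamma\propto q$ proposed by Cui, Zaccone and Terentjev is the $\alpha\to0$ end of this family. For springs bounded above and below, a strictly linear law requires elastic constants that do not self-average.
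\end{abstract}

\maketitle

\section{Introduction}

Sound is attenuated in a disordered solid even when every bond is harmonic. The attenuation appears in scattering experiments as the width $\Gamma(q)$ of the acoustic peak of the dynamical structure factor (DSF). For short-range disorder one expects a Lorentzian peak and the Rayleigh law $\Gamma\sim q^{d+1}$ \cite{Schirmacher}, with a prefactor that depends strongly on non-affine displacements \cite{Szamel,Baggioli}. Power-law correlations enhance the damping. They have been studied in Born-type approximations \cite{John,CuiZaccone}, partly in connection with the logarithmic correction reported for glasses \cite{Gelin}.

Cui, Zaccone and Terentjev \cite{CZT} averaged the DSF over spring constants of mean $k_0$ and standard deviation $\sigma$. They obtained a Gaussian peak of width $\Gamma=\sqrt2\,\sigma\Omega(q)/k_0$, where $\Omega(q)$ is the acoustic frequency, so that $\Gamma\propto q$. Their calculation replaces all the springs by one random variable. It therefore describes correlations that never decay, and leaves open what happens when they do decay, however slowly. The Born approximation cannot settle this. For correlations $|x|^{-\alpha}$ with $\alpha\le1$, its integral over scattering angles diverges in the forward direction.

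Rigorous results come from two directions. First, long-range correlations are known to produce a fractional Brownian travel time or phase in layered media \cite{Marty,Gomez}, in paraxial beams \cite{Borcea}, and for the Schr\"odinger equation with a time-dependent potential \cite{Bal}. In these works either the medium varies in one direction only or its fluctuations are sent to zero. Second, long-time homogenization \cite{Benoit,DGR} treats fixed contrast in any dimension, but stops before the wave is damped. For continuous media with $\alpha<1$, the error bound in Theorem 3 of Ref.~\cite{DGR} is small for times shorter than $q^{-\alpha/(4-\alpha)}$ periods.

In this article we solve the problem for $0<\alpha<1$, in every dimension $d\ge2$, for vector displacements and any fixed contrast. We follow the wave up to its damping time, which is $q^{-\alpha/(2-\alpha)}$ periods, and obtain the whole line shape together with its prefactor. The answer has the form of the classical eikonal (random-phase) approximation, with coefficients that include all non-affine relaxation. To our knowledge it has not been derived before at finite contrast for a medium that is random in more than one direction.

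\section{Dynamical structure factor}

Particles of unit mass occupy the sites $x\in\mathbb Z^d$, $d\ge2$, and have displacements $u(x)$ with $m$ components. A spring of constant $k(x,b)$ joins $x$ to $x+b$, for $b$ in a finite set. Its extension, and the dynamical matrix, are
\begin{equation}
(\nabla u)(x,b)=n_b\cdot[u(x+b)-u(x)],\qquad H=\nabla^*k\nabla,\qquad 0<k_-\le k(x,b)\le k_+ .
\end{equation}
For central forces $m=d$ and $n_b=b/|b|$, while the scalar model has $m=1$ and $n_b=1$. We assume that the lattice is rigid:
\begin{equation}
\sum_b|e^{i\xi\cdot b}-1|^2\,|n_b\cdot f|^2\gtrsim|\xi|^2|f|^2\qquad(f\in\mathbb C^m,\ \xi\in[-\pi,\pi]^d).
\label{rigid}
\end{equation}
An example is the cubic lattice with first and second neighbours. The symbol $\lesssim$ hides constants that do not depend on the wavevectors or on the length $\ell$ introduced below.

The springs are statistically homogeneous. We write $\E$ for the quenched average and $\tau_x$ for a translation of the medium. Fields of the form $\psi(x)=e^{i\mathbf q\cdot x}\Psi\circ\tau_x$, with $\Psi$ a function of the medium, form a Hilbert space $\mathcal H_{\mathbf q}$ with norm $\|\psi\|^2=\E|\Psi|^2$. On it $H$ is bounded and self-adjoint. A constant unit vector $\Psi=f$ represents a plane wave of polarization $f$. Let $\mu_{\mathbf q,f}$ be the spectral measure of $\sqrt H$ in this state. With $\mathbf q=q\hat q$, the averaged one-phonon DSF of the infinite lattice is
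\begin{equation}
S(\mathbf q,\omega)\,d\omega=\frac{k_BTq^2}{2\omega^2}\,\mu_{\mathbf q,\hat q}(d\omega),\qquad\omega>0 .
\end{equation}
In the scalar model the polarization $\hat q$ is replaced by $1$.

For ergodic springs, the static elasticity is described by the relaxed acoustic tensor $D(\kappa)$,
\begin{equation}
f^\dagger D(\kappa)f=\inf_\phi\ \E\sum_bk(0,b)\,\big|(\kappa\cdot b)(n_b\cdot f)+(\nabla\phi)(0,b)\big|^2 .
\label{D}
\end{equation}
The infimum runs over the non-affine displacements $\phi\in\mathcal H_0$. The matrix $D(\kappa)$ is quadratic in $\kappa$ and comparable to $|\kappa|^2$. Let $c_i^2$ and $e_i$ be the eigenvalues and eigenvectors of $D(\hat q)$. In a non-ergodic ensemble these depend on the ergodic component. Classical homogenization \cite{PV} implies that, as $q\to0$ at fixed $\hat q$,
\begin{equation}
\text{the law of $\omega/q$ under $\mu_{\mathbf q,f}$ converges weakly to }\ \E\sum_i|f\cdot e_i|^2\,\delta_{c_i}.
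\label{LLN}
\end{equation}
A short derivation is given in Appendix~\ref{appA}.

Thus a peak can have a width of order $q$ only if the sound speed differs from one infinite sample to another. This is the case when all springs equal a single random number, as in the calculation of Ref.~\cite{CZT}. For independent springs, or any other ergodic ones, the width is $o(q)$. Equation \eqref{LLN} says nothing about the actual width or shape, which we now determine.

\section{Quenched random disorder}

We take $k(x,b)=k_b(g(x))$. The functions $k_b$ take values in $[k_-,k_+]$ and have two bounded continuous derivatives. The field $g$ is Gaussian, centred and stationary, with covariance $C(x)=\int e^{ip\cdot x}\hat C(p)\,dp$, the integral being over the Brillouin zone. With $\la x\ra=(1+|x|^2)^{1/2}$ and $0<\alpha<1$, we assume
\begin{equation}
|C(x)|\lesssim\la x\ra^{-\alpha},\qquad\hat C(p)\lesssim|p|^{\alpha-d},\qquad\lim_{p\to0}|p|^{d-\alpha}\hat C(p)=C_0>0 .
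\end{equation}
A length $a$ is defined by $C_0\int_{\mathbb R^d}e^{ip\cdot x}|p|^{\alpha-d}dp=(a/|x|)^\alpha$. An example is $C(x)=\la x/a\ra^{-\alpha}$, to which uncorrelated noise may be added. Such a field is ergodic. Its spectral representation $g(x)=\int e^{ip\cdot x}W(dp)$ defines it also between the lattice sites.

Let $D_h$ be the tensor \eqref{D} for the shifted field $g+h$, with $h$ a constant. We show in Appendix~\ref{appC} that $\dot D=\partial_hD_h|_{h=0}$ exists and that
\begin{equation}
f^\dagger\dot D(\kappa)f=\E\sum_bk_b'(g(0))\,|\zeta_b|^2,
\label{Ddot}
\end{equation}
where $\zeta_b$ is the relaxed extension that minimizes Eq.~\eqref{D}.

Fix $\hat q$ and an eigenvalue $c^2$ of $D(\hat q)$, with eigenprojection $\Pi$. We consider a unit polarization $e=\Pi e$, a vector $v$ and a number $\dot c$ such that
\begin{equation}
\Pi\,\partial_\kappa D(\hat q)\,\Pi=2cv\,\Pi,\qquad\Pi\dot D(\hat q)e=2c\dot c\,e .
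\label{branch}
\end{equation}
For a non-degenerate branch this always holds: $v$ is the group velocity and $\dot c=\partial_hc$. For a degenerate branch the first condition excludes conical splitting, and the second only selects a basis of polarizations. Homogeneity gives $v\cdot\hat q=c$, so $v\ne0$. By Eq.~\eqref{Ddot}, $\dot c>0$ whenever all $k_b'>0$.

\medskip
\noindent\textbf{Main result.} \emph{Let $u(\cdot,t)=e^{-it\sqrt H}(e\,e^{i\mathbf q\cdot x})$ be the wave that starts as a plane wave. For every fixed $\tau$, as $q\to0$,}
\begin{equation}
\sup_{|t|\le\tau q^{-2/(2-\alpha)}}\ \E\left|u(x,t)-e\,e^{i(\mathbf q\cdot x-cqt)}\exp\Big[-i\dot c\,q\int_0^tg(x-vt')\,dt'\Big]\right|^2\to0 .
\label{main}
\end{equation}
\emph{Consequently, uniformly over the same times,}
\begin{equation}
\int e^{-i(\omega-cq)t}\mu_{\mathbf q,e}(d\omega)=e^{-|\Gamma t|^{2-\alpha}}+o(1),\qquad
\Gamma=\left[\frac{\dot c^{\,2}\,(a/|v|)^\alpha}{(1-\alpha)(2-\alpha)}\right]^{\frac1{2-\alpha}}q^{\frac2{2-\alpha}} .
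\label{Gamma}
\end{equation}
\emph{If $\dot c\neq0$, the law of $(\omega-cq)/\Gamma$ under $\mu_{\mathbf q,e}$ converges weakly to the symmetric stable density}
\begin{equation}
\mathcal L_{2-\alpha}(y)=\frac1\pi\int_0^\infty\cos(ys)\,e^{-s^{2-\alpha}}ds .
\label{stable}
\end{equation}

For a non-degenerate branch, Eq.~\eqref{LLN} shows that the other polarizations carry vanishing weight near $\omega=cq$. The peak of the DSF is therefore, in the same weak sense,
\begin{equation}
S(\mathbf q,\omega)\simeq\frac{k_BT\,(\hat q\cdot e)^2}{2c^2\,\Gamma}\,\mathcal L_{2-\alpha}\!\left(\frac{\omega-cq}{\Gamma}\right).
\end{equation}
The wings of $\mathcal L_{2-\alpha}$ decay as $|y|^{\alpha-3}$, so the peak is not of the damped-oscillator form. Equation \eqref{main} also shows that the mean-square distance between $u$ and the homogenized plane wave is $2-2e^{-|\Gamma t|^{2-\alpha}}+o(1)$. The breakdown of homogenization thus occurs precisely on the time scale $1/\Gamma$.

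To compare with Ref.~\cite{CZT}, take $k_b=k_0+\sigma\varphi(g)$, with $g$ of unit variance and $\E\varphi'(g)=1$. Equation \eqref{Ddot} gives $\dot c/c=\sigma/2k_0+O(\sigma^2)$. Setting $\alpha=0$ in Eq.~\eqref{Gamma} then yields a Gaussian of standard deviation $\sigma cq/2k_0$, which is the peak found there at weak disorder.

\section{Random phase and the acoustic peak}
\label{proof}

We now prove the main result. The relevant scales are the wavelength $\ell$, the relative width $\delta$ and the damping length $L$:
\begin{equation}
\ell=1/q,\qquad\delta=\ell^{-\alpha/(2-\alpha)},\qquad L=\ell/\delta,\qquad\text{so that}\quad\ell^{-\alpha}=\delta^{2-\alpha},\quad L^{-\alpha}=\delta^2 .
\end{equation}
The operator $H$ is not close to any ordered one. However, its Green's function at imaginary frequency, $G=G_\ell=(1+\ell^2H)^{-1}$, is close to its own average, and it has the same spectral projections as $H$. We write
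\begin{equation}
G=\bar G+V,\qquad\bar G=\E G,\qquad V=V_1+R,\qquad V_1=\sum_zg(z)\,\E\,\partial_zG,
\end{equation}
where $\partial_z=\partial/\partial g(z)$. The average $\bar G$ is a Fourier multiplier $\bar G(\xi)$. The linear part $V_1$ maps $e^{i\xi\cdot x}$ to $\int W(dp)\,M(\xi+p,\xi)e^{i(\xi+p)\cdot x}$, with the matrix vertex
\[
M(\xi',\xi)=\sum_{x,y}e^{-i\xi'\cdot x}\,\E\,\partial_0G(x,y)\,e^{i\xi\cdot y}.
\]
Put $G_0(\xi)=[1+D(\ell\xi)]^{-1}$ and $\|\psi\|_4^4=\E|\Psi|^4$. Appendices~\ref{appB} and \ref{appC} establish that, for any fixed $\eps>0$ and $\kappa_0$,
\begin{gather}
\|V\psi\|+\|V_1\psi\|\lesssim\ell^{-\alpha/2+\eps}\|\psi\|_4,\qquad\|R\psi\|\lesssim\ell^{-\alpha+\eps}\|\psi\|_4,\label{I}\\
|\bar G(\xi)-G_0(\xi)|\lesssim\ell^{-\alpha+\eps}\quad(\ell|\xi|\le\kappa_0),\qquad|\bar G(\xi)|\lesssim\la\ell\xi\ra^{-2},\label{II}\\
|M|\lesssim1,\qquad|M(\xi',\xi)-M(\mathbf q,\mathbf q)|\lesssim\ell^{1+\eps}(|\xi'-\mathbf q|+|\xi-\mathbf q|),\qquad M(\mathbf q,\mathbf q)\to-G_0(\mathbf q)\dot D(\hat q)G_0(\mathbf q).\label{III}
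\end{gather}
The term $V_1$ is much larger than the width $\delta$, so it cannot be treated as a small perturbation. The remainder $R$ is smaller than $\delta$, because $\alpha<1$.

\medskip
\noindent\emph{Step 1: the resonant model.} As in Ref.~\cite{DS}, we expand $\psi=\sum_j\psi_j$ in Wiener chaos, that is, in Wick polynomials of order $j$ in $g$. The component $\psi_j$ is a symmetric function of $p_1,\dots,p_j$, square integrable with weight $\prod_i\hat C(p_i)$. It carries the wavevector $\xi=\mathbf q+P$, where $P=\sum_ip_i$, and Fourier multipliers act on it through this $\xi$. Hypercontractivity \cite{Nualart} gives $\|\psi_j\|_4\lesssim3^{j/2}\|\psi_j\|$. We use the norm $\|\psi\|_*=\sum_j3^j\|\psi_j\|$, which dominates $\|\psi\|_4$.

An operator linear in $g$, with vertex $F$, is the sum of a part that raises the order by one and a part that lowers it. The raising part maps $\psi_j$ to $\sqrt{j+1}$ times the symmetrization of $F(\xi+p,\xi)\psi_j$. Its squared norm on orders up to $j$ is therefore at most
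\begin{equation}
(j+1)\,\sup_\xi\int|F(\xi+p,\xi)|^2\,\hat C(p)\,dp .
\label{raise}
\end{equation}
The lowering part is the adjoint of a raising operator, and is bounded in the same way.

Choose a compact interval $I\subset(0,\infty)$ that has $c^2$ in its interior and contains no other eigenvalue of $D(\hat q)$. Let $Q(\xi)$ be the spectral projection of $D(\ell\xi)$ on $I$, and let $\theta=1/(1+c^2)$. Split $g=g^<+g^>$ into its components with $|p|\le\Lambda/L$ and $|p|>\Lambda/L$, where $\Lambda>1$, and split $V_1$ accordingly. Define
\begin{equation}
K_0=Q(G_0-\theta),\qquad K=K_0+QV_1Q,\qquad K^<=K_0+QV_1^<Q .
\end{equation}
By Eq.~\eqref{raise}, vectors of finite order are entire vectors of $K$ and $K^<$. Both operators are thus essentially self-adjoint \cite{RS}, and on these vectors their unitary groups are given by the Dyson series around $K_0$. We use a rescaled time $s$, with $|s|\le\tau$. Constants may depend on $\tau$, but not on $\Lambda$ unless indicated.

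\medskip
\noindent\emph{Step 2: bounds on the Dyson series.} Let $Z(s)=-i\delta^{-1}e^{isK_0/\delta}QV_1Qe^{-isK_0/\delta}$. Denote the ordered eigenvalues of $D(\kappa)$ by $c_i(\kappa)^2$, and put $\theta_i=1/(1+c_i^2)$. The integral of $Z$ over a time interval of length $h$ has a vertex of norm
\[
|F(\xi+p,\xi)|\lesssim\sum_{i,i'}\min\left\{\frac h\delta,\ \frac1{|\theta_i(\ell\xi+\ell p)-\theta_{i'}(\ell\xi)|}\right\},
\]
where only terms with both eigenvalues in $I$ occur. In particular $\ell|p|\lesssim1$.

Each $c_i$ is homogeneous of degree one. Hence, wherever $c_i^2\in I$, we have $|\kappa|\asymp1$, and $\theta_i$ decreases along each ray from the origin at a rate bounded below. By polar coordinates, the points of a ball of radius $\varrho\lesssim1$ at which $c_i^2\in I$ and $\theta_i$ lies within $y$ of a given value have volume $\lesssim\varrho^{d-1}y$. In the variable $\kappa=\ell p$ we have $\hat C(p)dp\lesssim\delta^{2-\alpha}|\kappa|^{\alpha-d}d\kappa$. The annulus $|\kappa|\asymp\varrho$ therefore contributes to the integral in Eq.~\eqref{raise} at most a constant times
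\[
\delta^{2-\alpha}\varrho^{\alpha-d}\min\{\varrho^dh^2/\delta^2,\ \varrho^{d-1}h/\delta\}=\min\{(\varrho/\delta)^\alpha h^2,\ (\varrho/\delta)^{\alpha-1}h\}.
\]
The sum over all dyadic $\varrho$ is $\lesssim h^{2-\alpha}$. The sum over $\varrho\gtrsim\Lambda\delta$ is also $\lesssim h\Lambda^{\alpha-1}$. Taking the geometric mean of these two bounds for $Z^>$, we find on orders up to $j$
\begin{equation}
\Big\|\int_s^{s+h}Z^<\Big\|+\Lambda^{(1-\alpha)/4}\Big\|\int_s^{s+h}Z^>\Big\|\lesssim\sqrt{j+1}\;h^\eta,\qquad\eta=\frac{3-\alpha}4>\frac12 .
\label{holder}
\end{equation}

Appendix~\ref{appD} shows that, if $\|\int_s^{s+h}Z\|\le Ah^\eta$ for all subintervals, then the $n$th time-ordered integral of $Z$ obeys
\begin{equation}
\|Y_n\|\le\big[2BA\,(\tau/n)^\eta\big]^n,\qquad B=4/(4^\eta-2).
\label{young}
\end{equation}
We apply this to $Z^<+zZ^>$, with $z$ complex and $|z|\le\Lambda^{(1-\alpha)/4}$. If the initial vector $\psi$ has order at most one, $Y_n\psi$ involves only orders up to $n+1$. We may then compress $Z$ to those orders and take $A\lesssim\sqrt n$. This gives $\|Y_n\psi\|_*\lesssim(\mathrm{const}\cdot n^{1/2-\eta})^n\|\psi\|$, which is summable uniformly in $\ell$, $\Lambda$ and $z$. The sum is therefore a bounded analytic function of $z$. Evaluating it at $z=1$, and comparing $z=1$ with $z=0$ by the Schwarz lemma, we obtain
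\begin{equation}
\|e^{-isK/\delta}\psi\|_*\lesssim\|\psi\|\quad(\psi\text{ of order}\le1),\qquad\|e^{-isK/\delta}e-e^{-isK^</\delta}e\|\lesssim\Lambda^{-(1-\alpha)/4}.
\label{dyson}
\end{equation}

\medskip
\noindent\emph{Step 3: removal of the non-resonant terms.} Let $\psi(s)=e^{-isK/\delta}e$, so that $Q\psi=\psi$. Since $Ke=QV_1e$ has order one, Eqs.~\eqref{I} and \eqref{dyson} give
\[
\|\psi\|_*\lesssim1,\qquad\|K\psi\|_*=\|e^{-isK/\delta}Ke\|_*\lesssim\ell^{-\alpha/2+\eps}.
\]
Let $Q^\perp=1-Q$. By Eq.~\eqref{II} with $\kappa_0$ large, $Q^\perp(\bar G-\theta)Q^\perp$ has a uniformly bounded inverse $X$ on the range of $Q^\perp$ for large $\ell$. We extend $X$ by zero and put $\psi_{\rm off}=-XV_1\psi$. Since $X$ preserves the order, hypercontractivity and Eq.~\eqref{I} give
\[
\|\psi_{\rm off}\|_4\lesssim\sum_j3^{j/2}\|V_1\psi_j\|\lesssim\ell^{-\alpha/2+\eps}\|\psi\|_* .
\]
The term $Q^\perp V_1\psi$ cancels on substitution, leaving
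\[
(G-\theta-i\delta\partial_s)(\psi+\psi_{\rm off})=(\bar G-G_0)Q\psi+R\psi+Q(\bar G-G_0)\psi_{\rm off}+V\psi_{\rm off}+XV_1K\psi .
\]
By Eqs.~\eqref{I} and \eqref{II}, every term on the right has norm $\lesssim\ell^{-\alpha+2\eps}$. As $G$ is self-adjoint, Duhamel's formula yields, for small $\eps$,
\begin{equation}
\|e^{-is(G-\theta)/\delta}e-e^{-isK/\delta}e\|\lesssim\ell^{-\alpha/2+\eps}+\delta^{1-\alpha}\ell^{2\eps}\to0 .
\label{step3}
\end{equation}

\medskip
\noindent\emph{Step 4: the slow field gives a pure phase.} Put $w=-2c\theta^2v$ and $\beta=-2c\theta^2\dot c$. The operator $P$ generates translations of $g$. Direct differentiation then shows that
\[
\Phi^<(s)=\exp\Big[-\frac{i\beta}\delta\int_0^sg^<(-Lws')\,ds'\Big]e
\quad\text{solves}\quad i\delta\partial_s\Phi^<=K^{\rm eik}\Phi^<,\qquad K^{\rm eik}=\ell w\cdot P+\beta g^<(0).
\]
Let $\Phi$ be the same expression with $g$ in place of $g^<$. With $p=y/L$, the variance of its phase is
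\begin{equation}
\beta^2\int L^{\alpha-d}\hat C(y/L)\,\Big|\int_0^se^{-iy\cdot ws'}ds'\Big|^2dy .
\label{var}
\end{equation}
The integrand is $\lesssim|y|^{\alpha-d}\la y\cdot w\ra^{-2}$, which is integrable on $\mathbb R^d$ because $0<\alpha<1$. It follows that $\|\Phi-\Phi^<\|\to0$ as $\Lambda\to\infty$, uniformly in $\ell$ and $s$. It also follows that $\|\Phi^<_j\|\le\mathrm{const}^j/\sqrt{j!}$, since the phase is Gaussian with bounded variance.

Now fix $\Lambda$. The wavevectors that occur in $K^<\Phi_j^<$ satisfy $\ell|\xi-\mathbf q|\le(j+1)\Lambda\delta$. For fixed $j$ we thus have $Q=\Pi+O(\delta)$, and Eqs.~\eqref{branch} and \eqref{III} give
\[
K_0(\xi)e=\ell w\cdot(\xi-\mathbf q)\,e+O(\delta^2),\qquad Q(\xi')M(\xi',\xi)Q(\xi)e=\beta e+o(1).
\]
The variance of $g^<$ is $\lesssim\Lambda^\alpha\delta^2$. Equation \eqref{raise} therefore implies $\delta^{-1}\|(K^<-K^{\rm eik})\Phi^<_j\|\to0$ for each $j$, uniformly in $s$.

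For all $j$, the same quantity is at most a $\Lambda$-dependent constant times $(j+1)\|\Phi_j^<\|$. Here we use $|M|\lesssim1$, the Lipschitz continuity of $G_0$ in $\ell\xi$, and $G_0(\mathbf q)e=\theta e$. Dominated convergence in $j$ and Duhamel's formula give $\|e^{-isK^</\delta}e-\Phi^<(s)\|\to0$. We combine this with Eqs.~\eqref{dyson} and \eqref{step3}, letting first $\ell\to\infty$ and then $\Lambda\to\infty$, and find
\begin{equation}
\sup_{|s|\le\tau}\|e^{-is(G-\theta)/\delta}e-\Phi(s)\|\to0 .
\label{step4}
\end{equation}

\medskip
\noindent\emph{Step 5: return to the frequency $\omega$.} By dominated convergence, the variance \eqref{var} tends, uniformly in $s$, to
\begin{equation}
\beta^2\int_0^s\!\!\int_0^s\Big(\frac a{|w||s_1-s_2|}\Big)^\alpha ds_1ds_2=\frac{2\beta^2(a/|w|)^\alpha|s|^{2-\alpha}}{(1-\alpha)(2-\alpha)} .
\label{varlim}
\end{equation}
By Eq.~\eqref{step4}, the characteristic function of $(G-\theta)/\delta$ in the state $e$ has a continuous limit. Its spectral measures are therefore tight, and we may restrict to $|G-\theta|\lesssim\delta$ with an arbitrarily small error. There $G-\theta=-2c\theta^2(\ell\omega-c)+O(\delta^2)$.

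The choice $s=-t/(2c\theta^2L)$ now gives $s(G-\theta)/\delta=t(\omega-cq)+O(\delta)$. It also turns the exponent of $\Phi(s)$ into $-i\dot cq\int_0^tg(-vt')dt'$. Since $\tau$ is arbitrary, this proves Eq.~\eqref{main} at $x=0$, and stationarity gives it at every $x$. Averaging the Gaussian phase with the help of Eq.~\eqref{varlim} gives Eq.~\eqref{Gamma}. L\'evy's continuity theorem gives Eq.~\eqref{stable}, which completes the proof.

\section{Conclusion}

For springs with correlations $|x|^{-\alpha}$, $0<\alpha<1$, we have shown that the acoustic peak is a L\'evy-stable law of index $2-\alpha$ and width $\Gamma\propto q^{2/(2-\alpha)}$. The family interpolates between a Gaussian with linear damping ($\alpha\to0$) and a Lorentzian with quadratic damping ($\alpha\to1$). The exponents depend on neither the dimension nor the contrast. The prefactor requires only the tail of the correlations, the group velocity, and the response of the relaxed sound speed to a uniform shift of the field.

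On the time scale $1/\Gamma$ the damping is pure dephasing. Each sample transmits the wave with unchanged amplitude, and the phase is asymptotically a fractional Brownian motion of Hurst index $1-\alpha/2$. The result can be tested without knowing $\alpha$. If the width scales as $q^\nu$ by this mechanism, with $1<\nu<2$, the mean wave must decay as $\exp[-(\Gamma t)^{2/\nu}]$.

The proof does not cover $d=1$, conical directions, or $\alpha\ge1$. At $\alpha=1$ the exponent $\eta$ in Eq.~\eqref{holder} reaches $1/2$, and the method stops. If $\dot c=0$, we obtain only that the width is $o(q^{2/(2-\alpha)})$.

\appendix

\section{Derivation of Eq.~(\ref{LLN})}
\label{appA}

By the ergodic decomposition it suffices to treat ergodic springs. The matrix $\bar G_\ell(\xi)$ is the compression of $G_\ell$, acting on $\mathcal H_\xi$, to the constants. Equation \eqref{rigid} and the operator monotonicity of the inverse give
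\begin{equation}
\la\ell\xi\ra^{-2}\lesssim\bar G_\ell(\xi)\lesssim\la\ell\xi\ra^{-2},\qquad\bar G_\ell(\xi)\le1,\qquad\bar G_\ell(0)=1 .
\label{mono}
\end{equation}
Put $F_\ell(\kappa)=\bar G_\ell(\kappa/\ell)^{-1}-1$ and $\nabla_\xi\phi=n_b\cdot(e^{i\xi\cdot b}\phi\circ\tau_b-\phi)$. With $\xi=\kappa/\ell$, the Schur complement formula reads
\[
f^\dagger F_\ell(\kappa)f=\min_{\E\phi=0}\Big\{\E\sum_bk(0,b)\,|\ell\nabla_\xi f+\nabla_\xi\phi|^2+\ell^{-2}\|\phi\|^2\Big\}.
\]
Here $\ell\nabla_\xi f\to i(\kappa\cdot b)(n_b\cdot f)$. Keeping $\phi$ fixed shows that the upper limit as $\ell\to\infty$ is at most $f^\dagger D(\kappa)f$.

Conversely, the minimizers satisfy $\|\phi_\ell\|\lesssim\ell$ and $\|\nabla_\xi\phi_\ell\|\lesssim1$, hence $\|\nabla_0\phi_\ell\|\lesssim1$. Any weak limit of $\phi_\ell/\ell$ is annihilated by $\nabla_0$, so it is translation invariant by Eq.~\eqref{rigid}. It has mean zero, so it vanishes by ergodicity. Thus $\nabla_\xi\phi_\ell-\nabla_0\phi_\ell\to0$ weakly, and all weak limits of $\nabla_\xi\phi_\ell$ lie in the closed range of $\nabla_0$. Weak lower semicontinuity gives the matching lower bound, so that
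\begin{equation}
F_\ell(\kappa)\to D(\kappa).
\label{qual}
\end{equation}
Taking $\ell=\sqrt y/q$, we find $\int(1+y\omega^2/q^2)^{-1}d\mu_{\mathbf q,f}\to f^\dagger[1+yD(\hat q)]^{-1}f$ for all $y>0$. This convergence of Stieltjes transforms implies Eq.~\eqref{LLN}.

\section{Bounds on the Green's function}
\label{appB}

The bounds below are lattice analogues of known large-scale regularity estimates \cite{AL,GNO}. We derive the version that we need. Norms in this appendix are on the lattice, with $\|\cdot\|_r$ the norm of $r$-summable sequences and $\|\cdot\|=\|\cdot\|_2$. We write $X\prec Y$ if $(\E|X|^r)^{1/r}\le C_{r,\eps}\ell^\eps Y$ for all $r<\infty$ and $\eps>0$. This relation is preserved by sums, by products, and by maxima over polynomially many terms. The exponent $N$ may be taken as large as desired.

We use two standard facts. The first is the Combes--Thomas bound \cite{CT},
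\begin{equation}
|G_\ell^n(x,y)|\le C_n\,e^{-c_0|x-y|/\max(\ell,1)},\qquad c_0>0 .
\label{CT}
\end{equation}
It holds because conjugation by an exponential weight of rate $c_0/\max(\ell,1)$ is a small perturbation of the form $1+\ell^2H$. By treating $|x-y|\le\ell^{1+\eps}$ separately, any $\prec$ bound on such a kernel by a power of $\ell$ can be multiplied by $\la(x-y)/\ell\ra^{-N}$. The second fact is the Gaussian Poincar\'e inequality \cite{Pisier}. For $F$ with values in a Hilbert space and $r\ge2$,
\begin{equation}
\E|F-\E F|^r\le C_r\,\E|\partial F|_C^r,\qquad|\partial F|_C^2=\sum_{z,z'}C(z-z')\,(\partial_zF,\partial_{z'}F).
\label{poinc}
\end{equation}

\medskip
\noindent\emph{A weak fluctuation bound.} We first show that, for some $\gamma>0$,
\begin{equation}
\|V\,1_{|x|\le\ell^2}\|\prec\ell^{-\gamma}.
\label{weak}
\end{equation}
We start from Meyers' argument \cite{Meyers}. Let $\mathcal Du=(\ell\nabla u,u)$ and $\mathcal A=\mathrm{diag}(k,1)$, and let $a_+=\max(k_+,1)$. Let $\mathcal P$ be the orthogonal projection on the range of $\mathcal D$. Then $u=Gf$ satisfies
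\[
\mathcal Du=\mathcal P(1-\mathcal A/a_+)\mathcal Du+\mathcal P(0,f)/a_+ .
\]
By Eq.~\eqref{rigid} and the Mikhlin multiplier theorem, $\mathcal P$ is bounded for $\|\cdot\|_4$ uniformly in $\ell$. By interpolation, its norm for $\|\cdot\|_r$ tends to $1$ as $r\downarrow2$. Since $\|1-\mathcal A/a_+\|<1$ uniformly, the Neumann series gives $\|\ell\nabla Gf\|_r\lesssim\|f\|_r$ for $r>2$ close to $2$.

Let $\lambda=\ell^{1-\gamma}$. Let $\chi$ be a smooth Fourier cutoff, equal to $1$ for $|\xi|\le1/\lambda$ and to $0$ for $|\xi|\ge2/\lambda$, and let $\chi_x$ be its kernel centred at $x$. Since $\|(1-\chi)G\|\lesssim\lambda\|\nabla G\|\lesssim\ell^{-\gamma}$, it suffices to bound $\chi V\chi$. We have
\begin{equation}
\partial_zG=-\ell^2G\nabla^*k'_z\nabla G,
\label{dG}
\end{equation}
where $k_z'$ multiplies the bond $(z,b)$ by $k_b'(g(z))$ and all other bonds by zero. By H\"older's inequality, the sequence $z\mapsto\partial_z(\chi_x,G\chi_y)$ has $\|\cdot\|_{r/2}$ norm $\lesssim\|\chi_0\|_r^2\lesssim\lambda^{-d-\vartheta}$, with $\vartheta=d(1-2/r)>0$.

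Choose $r$ so close to $2$ that $\|C\|_{r/(2r-4)}<\infty$. Young's convolution inequality and Eq.~\eqref{poinc} then give
\[
(\chi V\chi)(x,y)\prec\lambda^{-d-\vartheta}\la(x-y)/\ell\ra^{-N}.
\]
Schur's test gives $\|\chi V\chi\,1_{|x|\le\ell^2}\|\prec\ell^d\lambda^{-d-\vartheta}$, the rows with $|x|>2\ell^2$ being negligible by Eq.~\eqref{CT}. For small $\gamma$ this is at most $\ell^{-\gamma}$, which proves Eq.~\eqref{weak}.

\medskip
\noindent\emph{Iteration over scales.} Let $f$ be a unit point force ($j=0$), or $\nabla^*$ of the indicator of one bond ($j=1$), located at the origin. Put $f_\ell=G_\ell^df$. We claim that
\begin{equation}
\|f_\ell\|\prec\ell^{-d/2-j}.
\label{iter}
\end{equation}
Suppose that $\|f_\ell\|\prec\ell^{-\nu}$ for some $0\le\nu\le d/2+j$. This is trivially true for $\nu=0$. Let $\gamma'=\gamma/(d/2+1)$, $\rho=\ell^{-\gamma'}$ and $\lambda=\rho\ell$. The resolvent identity gives
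\[
f_\ell=[\rho^2+(1-\rho^2)G_\ell]^d f_\lambda .
\]
We replace $G_\ell$ by $\bar G_\ell$, one factor at a time. By Eqs.~\eqref{CT} and \eqref{weak}, the error is $\prec\ell^{-\gamma}\lambda^{-\nu}\le\rho^{d/2+j}\lambda^{-\nu}$.

Up to negligible tails, $f_\lambda$ is supported within distance $\lambda^{1+\eps}$ of the origin. For $j=1$ its sum over sites vanishes, because $G$ preserves constants. The Cauchy--Schwarz inequality therefore gives $\sup_\xi|\xi|^{-j}|\hat f_\lambda(\xi)|\prec\lambda^{d/2+j-\nu}$. By Eq.~\eqref{mono} and Parseval's identity,
\[
\|[\rho^2+(1-\rho^2)\bar G_\ell]^df_\lambda\|\prec\rho^{2d}\lambda^{-\nu}+\lambda^{d/2+j-\nu}\Big(\int\la\ell\xi\ra^{-4d}|\xi|^{2j}d\xi\Big)^{1/2}\lesssim\rho^{d/2+j}\lambda^{-\nu}.
\]
Thus $\nu$ can be replaced by $(1-\gamma')\nu+\gamma'(d/2+j)$. Finitely many repetitions bring it within any $\eps$ of $d/2+j$, which proves Eq.~\eqref{iter}.

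\medskip
\noindent\emph{Kernel bounds.} Each entry of $G_\lambda^{2d}$, $\nabla G_\lambda^{2d}$ or $\nabla G_\lambda^{2d}\nabla^*$ is a scalar product of two translates of vectors of the above type. An entry with $j$ gradients is thus $\prec\lambda^{-d-j}\la(x-y)/\lambda\ra^{-N}$ for $1\le\lambda\le\ell$. We insert this in the identity
\[
G_\ell=\frac{2(2d-1)}{\ell^2}\int_0^\ell\lambda\,(1-\lambda^2/\ell^2)^{2d-2}\,G_\lambda^{2d}\,d\lambda,
\]
and use Eq.~\eqref{CT} for $\lambda<1$. With $J_1(x)=\la x\ra^{1-d}\la x/\ell\ra^{-N}$ and $J_2(x)=\la x\ra^{-d}\la x/\ell\ra^{-N}$, the result is
\begin{equation}
\sum_y\la y/\ell\ra^3|G(0,y)|\prec1,\qquad\ell^2\,\nabla G(x,y)\prec J_1(x-y),\qquad\ell^2\,\nabla G\nabla^*(x,y)\prec J_2(x-y).
\label{kernel}
\end{equation}

\section{Derivation of Eqs.~(\ref{Ddot}) and (\ref{I})--(\ref{III})}
\label{appC}

\noindent\emph{The fluctuating part.} That the term linear in $g$ dominates static fluctuations in strongly correlated media, with the coefficient \eqref{Ddot}, is known in the continuum \cite{DFG}. We need a bound on the remainder.

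For $0<\nu<2$ put $|F|_\nu^2=\sum_{z,z'}F(z)F(z')\la z-z'\ra^{-\nu}$. This is a norm, because the kernel is positive definite. The indicator of a ball of radius $\varrho\ge1$ has norm $\lesssim\varrho^{d-\nu/2}$, since $\nu<d$. A dyadic decomposition then gives $|J_1|_\nu\lesssim\ell^{1-\nu/2}$. Moreover $J_1(z)J_1(z-y)\lesssim J_1(y)[J_1(z)+J_1(z-y)]$, so that
\begin{equation}
|J_1(\cdot)J_1(\cdot-y)|_\nu\lesssim\ell^{1-\nu/2}J_1(y).
\label{JJ}
\end{equation}
By Eqs.~\eqref{dG} and \eqref{kernel}, $\partial_zG(0,y)\prec\ell^{-2}J_1(z)J_1(z-y)$. Equations \eqref{poinc} and \eqref{JJ}, with $\nu=\alpha$, give
\[
V(0,y)\prec\ell^{-1-\alpha/2}J_1(y).
\]

Next, $\E R=0$ and $\partial R=\partial G-\E\partial G$. Two applications of Eq.~\eqref{poinc} bound the moments of $R(0,y)$ by those of the tensor norm $|\partial^2G(0,y)|_{C\otimes C}$. Differentiating Eq.~\eqref{dG} gives
\[
\partial_z\partial_{z'}G(0,y)\prec\ell^{-2}J_1(z)J_2(z-z')J_1(z'-y)+(z\leftrightarrow z'),
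\]
which includes the term with $k_b''$ at $z=z'$. We apply the triangle inequality over the difference $x=z'-z$. At fixed $x$, the squared tensor norm is a quadratic form in $z$ with kernel $C^2\lesssim\la\cdot\ra^{-2\alpha}$. Equation \eqref{JJ} with $\nu=2\alpha$ yields
\[
R(0,y)\prec\ell^{-1-\alpha}\sum_xJ_2(x)[J_1(y-x)+J_1(y+x)].
\]
With the weight $\la\cdot/\ell\ra^3$, the sums of $J_1$ and $J_2$ are $O(\ell)$ and $O(1+\log\ell)$. Hence
\begin{equation}
\sum_y\la y/\ell\ra^3\,(\E|V(0,y)|^4)^{1/4}\lesssim\ell^{-\alpha/2+\eps},\qquad\sum_y\la y/\ell\ra^3\,(\E|R(0,y)|^4)^{1/4}\lesssim\ell^{-\alpha+\eps}.
\label{sums}
\end{equation}
H\"older's inequality, stationarity and $V_1=V-R$ now give Eq.~\eqref{I}.

\medskip
\noindent\emph{The averaged part.} Averaging the identity $G_{2\ell}(4-3G_\ell)=G_\ell$ gives
\[
F_{2\ell}(\kappa)=4F_\ell(\kappa/2)-3\big[\bar G_{2\ell}^{-1}\,\E(V_{2\ell}V_\ell)\,\bar G_\ell^{-1}\big](\kappa/2\ell),
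\]
where $V_\ell=G_\ell-\bar G_\ell$. By Eqs.~\eqref{mono}, \eqref{kernel} and \eqref{sums}, the last term and its first three $\kappa$-derivatives are $O(\ell^{-\alpha+\eps})$ for $|\kappa|\le\kappa_0$.

Let $m_3(\ell)$ be the supremum of $|\partial_\kappa^3F_\ell|$ on this ball. Then $m_3(2\ell)\le m_3(\ell)/2+O(\ell^{-\alpha+\eps})$. Since $\alpha<1$, iteration from $\ell\in[1,2)$ gives $m_3(\ell)\lesssim\ell^{-\alpha+\eps}$. Also $F_\ell(0)=0$, and $\partial_\kappa F_\ell(0)=0$ because $F_\ell\ge0$.

The Hessian at $\kappa=0$ changes by $O(\ell^{-\alpha+\eps})$ when $\ell$ is doubled. It is therefore within $O(\ell^{-\alpha+\eps})$ of its limit along the sequence $2^n\ell$. By Eq.~\eqref{qual}, that limit is the Hessian of $D$. Taylor's formula gives $F_\ell-D=O(\ell^{-\alpha+\eps})$ on the ball. Together with Eq.~\eqref{mono}, this proves Eq.~\eqref{II}.

\medskip
\noindent\emph{The vertex.} By Eq.~\eqref{dG},
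\[
M(\xi',\xi)=-\E\sum_bk_b'(g(0))\,U_b(\xi')^\dagger U_b(\xi),\qquad U_b(\xi)=\ell\sum_y(\nabla G)(0,b;y)\,e^{i\xi\cdot y}.
\]
The bound $\|\ell\nabla G\|\lesssim1$ on $\mathcal H_\xi$ gives $\E|U_b|^2\lesssim1$, and Eq.~\eqref{kernel} gives $\partial_\xi U_b\prec\ell$. These imply the first two statements in Eq.~\eqref{III}.

Let $\bar G^h$ be the average for the field $g+h$. Translation invariance gives $M(\mathbf q,\mathbf q)=\partial_h\bar G^h(\mathbf q)|_{h=0}$. The first two $h$-derivatives of $\bar G^h$ are bounded uniformly in $\ell$, because $\ell\nabla G$ and $\ell^2\nabla G\nabla^*$ are uniformly bounded operators. By Eq.~\eqref{qual}, $\bar G^h(\kappa/\ell)\to[1+D_h(\kappa)]^{-1}$ for every $h$. The Arzel\`a--Ascoli theorem shows that the limit is differentiable in $h$ and that the first derivatives converge. This is the last statement in Eq.~\eqref{III}.

Finally, $f^\dagger D_hf\le\E\sum_bk_b(g(0)+h)|\zeta_b|^2$, with equality at $h=0$. The derivatives of the two sides at $h=0$ must then agree, which is Eq.~\eqref{Ddot}.

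\section{Derivation of Eq.~(\ref{young})}
\label{appD}

This estimate belongs to the theory of Young integration \cite{Young,Lyons}. A similar dyadic argument is used for the Anderson model in Refs.~\cite{BDH,Hernandez}. Let $Z$ be continuous, with values in the bounded operators, and let $1/2<\eta<1$. Let $Y$ be its time-ordered exponential over an interval, and let $E(h)$ be the supremum of $\|Y-1-\int Z\|$ over intervals of length at most $h$. Writing $Y$ as the product over the two halves of the interval gives
\[
E(h)\le2E(h/2)+[A(h/2)^\eta+E(h/2)]^2 .
\]
We claim that $E(h)\le BA^2h^{2\eta}$ whenever $BAh^\eta\le1$. This holds for small $h$, since $E(h)=O(h^2)$. If it holds at $h/2$, then $E(h/2)\le A(h/2)^\eta$, and so
\[
E(h)\le(2B+4)A^2(h/2)^{2\eta}=BA^2h^{2\eta}.
\]
This proves the claim. On such intervals $\|Y\|\le1+2/B\le2$.

Now replace $Z$ by $zZ$, with $|z|=(n/\tau)^\eta/(BA)$, and cut the time interval into $n$ equal parts. The time-ordered exponential $\sum_iz^iY_i$ then has norm at most $2^n$. Cauchy's estimate gives $\|Y_n\|\le2^n|z|^{-n}$, which is Eq.~\eqref{young}.

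\end{document}
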